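\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bH}{\mathbb{H}}\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bV}{\mathbb{V}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BIF}{\mathcal{BIF}}
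\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Continua of solutions of Neumann systems]{Unbounded and bounded continua of solutions of symmetric Neumann systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider gradient elliptic systems with Neumann boundary conditions on a ball or an annulus in $\bR^N$, and the continua bifurcating from an orbit of constant solutions. Go{\l}\k{e}biewska and Stefaniak proved that these continua are unbounded if the orbit is free and two multiplicities are even. For $N\geq4$ we remove both hypotheses and enlarge the class of linear parts. For this class the bound on $N$ is optimal: we construct bounded continua for $N=2$ and $N=3$. The planar example shows that the parity hypothesis cannot be dropped from the original theorem.
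\end{abstract}

\section{Introduction}

This paper concerns the global shape of the set of solutions of
\begin{equation}\label{eq:system}
\left\{\begin{array}{rcll}
A\Delta u&=&\nabla_uF(u,\lambda)&\text{ in }\cU,\\
\frac{\partial u}{\partial\nu}&=&0&\text{ on }\partial\cU.
\end{array}\right.
\end{equation}
Here $\cU\subset\bR^N$ is a ball or an annulus, $A=\diag(\pm1,\ldots,\pm1)$, and $F$ is invariant under a compact Lie group $\Gamma$. A critical point $u_0$ of $F$, with Hessian $\lambda B$, gives an orbit of constant solutions for each $\lambda$. By the equivariant Rabinowitz alternative, a continuum leaving this family is either unbounded, or the bifurcation indices that it meets add up to zero. We ask when the second case can occur.

Go{\l}\k{e}biewska and Stefaniak \cite{GS} computed these indices and obtained global bifurcation from orbits with trivial isotropy group. For such orbits, and for $B=\diag(0,\ldots,0,1,\ldots,1)$, they proved that the continua emanating from non-radial eigenvalues are unbounded, provided that the number of ones is even in each of the two groups of equations determined by $A$; see \cite[Theorem 4.17]{GS}.

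To our knowledge, degree arguments have dispensed with parity for such systems only when every eigenspace contains a torus weight absent from the earlier ones. This is so on spheres \cite{RS,GS2} and on compact symmetric spaces \cite{S1,S2}. It is not so on a ball, where each space of spherical harmonics recurs infinitely often. Orbits of arbitrary type were treated in \cite{GRS}, for $A=-Id$ and under an oddness condition on a fixed point space. Unbounded branches are also known for a single Neumann equation on the disc at the second and third eigenvalues \cite{Mi}, and for elliptic systems on a disc or a ball under parity conditions, see \cite{GCL,CG}.

Our first aim is to remove the assumption on the isotropy group. We show that the summation formula for the indices always descends to the space normal to the orbit (Theorem \ref{thm:sum}). Hence the bifurcation theorems of \cite{GS} hold for every orbit (Theorem \ref{thm:glob}).

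The second aim is to remove the parity assumption. Our main result, Theorem \ref{thm:main}, states that if $N\geq4$, $\sigma(B)\subset\{-1,0,1\}$ and $\tr B\neq0$, then every continuum starting at a level with nonzero index is unbounded. We use the newest weight, as in \cite{RS,S1}, but only to cut out a window of the spectrum. A second rotation plane then separates the eigenvalues inside the window. This is where $N\geq4$ enters.

The last aim is to decide whether this restriction is necessary. It is: Theorems \ref{thm:disc} and \ref{thm:shell} give bounded continua for $N=2$ and $N=3$. The first example satisfies all the hypotheses of \cite[Theorem 4.17]{GS} except parity. In the second one $B$ has the eigenvalue $-1$, which \cite{GS} does not allow. For $N=3$ and the narrower class of \cite{GS}, we leave the question open.

\section{Preliminaries}

\subsection{The Euler ring}
Let $G$ be a compact Lie group. We use the following facts, see \cite{tD,Geba,GarRyb}. The Euler ring $U(G)$, with unit $\bI$ and zero $\Theta$, is additively free on the classes $[G/K]=\chi_G(G/K^+)$. The coefficient of $[G/K]$ in $\chi_G(X^+)$ is the compactly supported Euler characteristic of $X_{(K)}/G$. For a representation $E$ put
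\[
d(E)=d_G(E)=\chi_G(S^E)=\nabla_G\text{-}\deg(-Id,B(E)).
\]
This element is invertible, $d(E\oplus E')=d(E)\star d(E')$ and $d(\bR)=-\bI$.

Restriction to a subgroup and passage to the fixed points of a normal subgroup are ring homomorphisms. Induction is additive, and $[G/K]\star x=\Ind_K^G\Res_Kx$. If $K$ is finite, then $d_K(E)$ is determined by the signs $(-1)^{\dim E^{K'}}$, $K'\subset K$.

Let $T$ be a torus, and let the nonzero weights $\pm\mu$ occur in $E$ with multiplicities $m_\mu$. Then for $q\in\bZ$
\begin{equation}\label{eq:torus}
d_T(E)^q=(-1)^{q\dim E}\prod_{\pm\mu}(\bI-qm_\mu x_\mu),\qquad x_\mu=[T/\ker\mu].
\end{equation}
A product $x_{\mu_1}\star\cdots\star x_{\mu_j}$ equals $[T/\bigcap\ker\mu_i]$ if the $\mu_i$ are linearly independent, and vanishes otherwise.

\subsection{Neumann eigenvalues}
Throughout, $N\geq2$ and $\cU$ is the annulus $r_0<|x|<1$ or the unit ball, in which case we put $r_0=0$. Let $\cH_l$ be the space of spherical harmonics of degree $l$, and put $\beta=\frac{N-2}2$, $\nu_l=l(l+2\beta)$. The Neumann eigenvalues with angular part in $\cH_l$ are $\alpha_{l,1}<\alpha_{l,2}<\ldots$, and they increase strictly with $l$. We write $\kappa_l=\alpha_{l,1}$. The distinct eigenvalues are $0=\alpha_1<\alpha_2<\ldots$, with eigenspaces $\bV_k$, and $\bV(k)=\bV_1\oplus\cdots\oplus\bV_k$.

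\begin{Lemma}\label{lem:gap}
If $N\geq3$ and $\alpha_{l,n}>0$, then $\sqrt{\alpha_{l,n+1}}-\sqrt{\alpha_{l,n}}>\pi/2$.
\end{Lemma}

\begin{proof}
Put $m=l+\beta\geq\frac12$ and write $J_m+iY_m=Me^{i\theta}$ with $\theta(0+)=-\pi/2$, so that $\theta'=2/(\pi tM^2)$. By \cite[\S13.74]{W}, $M$ decreases, $M^2\geq2/(\pi t)$, and $M^2\leq2/(\pi\sqrt{t^2-m^2})$ for $t>m$. Thus $1-m^2/t^2\leq\theta'^2\leq1$.

The function $h=t^{-\beta}Me^{i\theta}$ solves $h''+\frac{N-1}th'+(1-\nu_l/t^2)h=0$. Moreover $h'=\zeta h$, where $\zeta=M'/M-\beta/t+i\theta'$ has argument in $(\pi/2,\pi)$. Put $\psi=\theta+\arg\zeta$, an argument of $h'$. Then $\psi>0$, $\psi(0+)=\pi/2$ and
\[
\psi'=\Im\frac{h''}{h'}=\Big(1-\frac{\nu_l}{t^2}\Big)\frac{\theta'}{|\zeta|^2}\leq1,
\]
because $|\zeta|^2\geq\beta^2/t^2+\theta'^2\geq1-\nu_l/t^2$. As $\psi$ decreases up to $\sqrt{\nu_l}$ and increases afterwards, it drops by less than $\pi/2$ on any interval.

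For $k=\sqrt{\alpha_{l,n}}$ the radial part of the eigenfunction is $|h(kr)|\sin(\theta(kr)-\psi(kr_0))$, and $\psi(k)-\psi(kr_0)\in\pi\bZ$. This function has $n-1$ zeros in $(r_0,1)$, so $\psi(k)-\psi(kr_0)=(n-1)\pi$. Subtracting these identities for consecutive values $k<k'$ gives $\pi<k'-k+\pi/2$.
\end{proof}

\begin{Lemma}\label{lem:window}
Let $N\geq4$. For all $l,L\geq0$ the interval $[\kappa_L,\kappa_{L+1})$ contains at most one of the numbers $\alpha_{l,1},\alpha_{l,2},\ldots$
\end{Lemma}

\begin{proof}
Put $c=1+1/\beta$. A constant radial test function gives $\kappa_j\leq c\nu_j$. Comparing Rayleigh quotients gives $\kappa_{L+1}\leq\kappa_L\nu_{L+1}/\nu_L$ for $L\geq1$. A partial derivative of a nonconstant radial eigenfunction is a Dirichlet eigenfunction with angular part in $\cH_1$, so $\alpha_{0,2}\geq j_{\beta+1,1}^2$ by domain monotonicity. We use the bound $j_{\nu,1}^2>(\nu+1)(\nu+5)$ for the first zero of $J_\nu$, see \cite{Lo}.

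Suppose that the interval contains $\alpha_{l,n}$ and $\alpha_{l,n+1}$. Then
\begin{equation}\label{eq:low}
c\nu_{L+1}>\alpha_{0,2}>\beta^2+8\beta+12.
\end{equation}
We claim that $\nu_L\geq\beta(\beta+4)$. Assume otherwise. If $\beta=1$, then $L\leq1$ and $c\nu_{L+1}\leq16$. If $\beta\geq\frac32$, then $2(L+\beta)<2\sqrt{2\beta(\beta+2)}\leq3\beta+2$, so $\nu_{L+1}<\beta^2+7\beta+3$ and $c\nu_{L+1}<\beta^2+8\beta+7+3c$, where $3c\leq5$. Both cases contradict \eqref{eq:low}.

In particular $L\geq1$. By the concavity of $l\mapsto\sqrt{\nu_l}$,
\[
(\sqrt{\kappa_{L+1}}-\sqrt{\kappa_L})^2\leq c(\sqrt{\nu_{L+1}}-\sqrt{\nu_L})^2\leq c\Big(1+\frac{\beta^2}{\nu_L}\Big)\leq\frac{(\beta+1)(2\beta+4)}{\beta(\beta+4)}\leq\frac{12}5<\frac{\pi^2}4.
\]
This contradicts Lemma \ref{lem:gap}.
\end{proof}

\subsection{Isolated sets of critical points}
This subsection is needed only in Section \ref{sec:bounded}. Let $\Psi_t$ be a continuous family of smooth invariant functions on a finite dimensional representation, with $t$ in a compact interval. We also allow the functionals of \eqref{eq:system} with smooth potentials $F_t$. Their critical points are then considered in the uniform norm.

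\begin{Definition}
A track is a compact invariant set of pairs $(u,t)$ with $\nabla\Psi_t(u)=0$ which is open in the set of all such pairs. A state is the same notion for a single function; only the germ of the function along the set matters. Two states are equivalent ($\sim$) if they are the ends of a track.
\end{Definition}

A path of non-degenerate critical orbits is a track. Every track has a bounded open neighbourhood whose closure contains no other critical points. By compactness, after a uniformly small change of the gradients (or of $\nabla F_t$) the critical points in this neighbourhood still form a track. We refer to this as \emph{persistence}.

\begin{Lemma}\label{lem:reduction}
Let $\cM$ be an invariant finite dimensional manifold of critical points of $\Psi^0$, with the Hessian invertible on the normal spaces. Let $\cZ$ be a track of $\Psi_t|_{\cM}$. For small $\delta>0$ the critical points of $\Psi^0+\delta\Psi_t$ in a small fixed neighbourhood of $\cZ$ form a track. If a slice of $\cZ$ consists of non-degenerate orbits, the new slice consists of their unique non-degenerate continuations.
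\end{Lemma}

\begin{proof}
The Lyapunov--Schmidt reduction \cite[Chapter 2]{AM} is equivariant. Near $\cZ$ it gives the function $\mathrm{const}+\delta(\Psi_t|_{\cM}+O(\delta))$, with the error measured in $C^2$. Apply persistence and the implicit function theorem.
\end{proof}

The next lemma is an even version of a special case of Parusi\'nski's theorem \cite{Pa}.

\begin{Lemma}\label{lem:plane}
Every non-degenerate quadratic form $h$ on $\bR^2$ is joined to $-h$ by a piecewise linear path of even polynomials without critical points on the unit circle.
\end{Lemma}

\begin{proof}
Non-degenerate forms of a given index form an open connected set, so it suffices to treat $h=|y|^2$. Put $c=\cos2\theta$ and $\omega_\pm=\mp\cos2\theta-\frac12\cos4\theta=\frac12\mp c-c^2$. Note that $\omega_\pm>0$ where $\pm c\leq0$. Let $(\partial_\theta h,\partial_rh)$ on the circle run linearly through
\[
(0,2),\quad(\omega_+,2),\quad(\omega_+,c),\quad(\omega_-,c),\quad(\omega_-,-2),\quad(0,-2).
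\]
The two entries never vanish simultaneously. Each vertex is realised by a real combination of the even polynomials $r^ke^{\pm ik\theta}$ and $r^{k+2}e^{\pm ik\theta}$, $k=0,2,4$.
\end{proof}

\section{Degree of a critical orbit}

In this section $G=\Gamma\times G_0$ is a product of compact Lie groups, $K$ is a closed subgroup of $\Gamma$, and $H=K\times G_0$. The pair $(G,H)$ need not be admissible in the sense of \cite{GS}, and $\Ind_H^G$ need not be injective. The following weaker property is enough for us.

\begin{Lemma}\label{lem:ind}
If $x\in U(H)$ and $\Ind_H^Gx=\Theta$, then $\Res_{G_0}x=\Theta$.
\end{Lemma}

\begin{proof}
For a compact Lie group $P$ let $w(P)$ be the order of $N_P(T)/T$, where $T$ is a maximal torus of $P$. For a closed subgroup $M\subset G$ let $P_M$ be its projection to $\Gamma$, and let $M_0=M\cap G_0$. Define an additive map $\tau\colon U(G)\to U(G_0)\otimes\mathbb Q$ by
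\[
\tau[G/M]=w(P_M)^{-1}[G_0/M_0]\quad\text{if }\operatorname{rank}P_M=\operatorname{rank}K,
\]
and by $\tau[G/M]=0$ otherwise. This depends only on the conjugacy class of $M$.

Let $M\subset H$. All $G_0$-orbits in $H/M$ have type $(M_0)$, and the orbit space is $K/P_M$. Hence $\Res_{G_0}[H/M]=\chi(K/P_M)[G_0/M_0]$. The number $\chi(K/P_M)$ is the Euler characteristic of the fixed point set of a maximal torus $T$ of $K$. This set is empty if the ranks differ. Otherwise we may take $T\subset P_M$, and the set is $N_K(T)/N_{P_M}(T)$, which has $w(K)/w(P_M)$ points. Therefore $\Res_{G_0}=w(K)\,\tau\circ\Ind_H^G$. Since $U(G_0)$ is torsion free, the lemma follows.
\end{proof}

Let $\bH$ be a Hilbert representation of $G$ with an approximation scheme $\bH^1\subset\bH^2\subset\ldots$, as in \cite{GR}. Let $\Phi\in C^2(\bH\times\bR,\bR)$ be invariant, with $\nabla_u\Phi$ a completely continuous perturbation of an equivariant self-adjoint isomorphism $\mathcal L$. Suppose that $u_0\in\bH^1$ is critical for all $\lambda$ and has isotropy group $H$. Suppose also that $\mathcal L$ and the Hessians at $u_0$ preserve each $\bH^n$, and that the set $\Lambda$ of parameters at which the orbit is degenerate is closed and discrete.

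Let $\cN$ be the set of critical points outside $\Gamma(u_0)\times\bR$. Let $\cC(\lambda_0)$ be the component of $(u_0,\lambda_0)$ in $cl(\cN)\cup\{(u_0,\lambda_0)\}$. Denote by $\bH^n_-$ and $\cW_n(\lambda)$ the negative spaces in $\bH^n$ of $\mathcal L$ and of $\nabla^2_u\Phi(u_0,\lambda)$. For $\lambda_0\in\Lambda$, small $\varepsilon>0$ and large $n$ put
\[
\BIF(\lambda_0)=d(\bH^n_-)^{-1}\star\big(d(\cW_n(\lambda_0+\varepsilon))-d(\cW_n(\lambda_0-\varepsilon))\big)\in U(G_0).
\]

\begin{Theorem}\label{thm:sum}
If $\cC(\lambda_0)$ is bounded, then $\Gamma\cdot\cC(\lambda_0)$ meets $\Gamma(u_0)\times\bR$ in $\Gamma(u_0)\times\Sigma$ for a finite set $\Sigma\subset\Lambda$ containing $\lambda_0$, and $\sum_{\lambda\in\Sigma}\BIF(\lambda)=\Theta$.
\end{Theorem}

\begin{proof}
The set $\Gamma\cdot\cC(\lambda_0)$ is compact and invariant, and it is a finite union of components. By the equivariant Rabinowitz alternative \cite[Theorem 3.19]{GS}, $\Sigma$ is finite and the jumps of the $G$-degree of the orbit at the points of $\Sigma$ add up to zero. For $\lambda\notin\Lambda$ and large $n$ this degree equals
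\[
d_G(\bH^n_-)^{-1}\star\Ind_H^Gd_H(\cW_n(\lambda)),
\]
by its definition and \cite[Theorem 3.11]{GS}; see also \cite[Section 3.2]{GRS}. Choose one $n$ for all of $\Sigma$, cancel the invertible factor and apply Lemma \ref{lem:ind}.
\end{proof}

\section{Elliptic systems}

\subsection{Functional associated with the system}
We consider \eqref{eq:system} under the following assumptions, numbered as in \cite{GS}:
\begin{enumerate}
\item[(a1)] $F\in C^2(\bR^p\times\bR,\bR)$;
\item[(a2)] $\nabla_uF(u_0,\lambda)=0$ and $\nabla_u^2F(u_0,\lambda)=\lambda B$ for all $\lambda$;
\item[(a3)] $|\nabla^2_uF|\leq C(1+|u|^{s-1})$ locally uniformly in $\lambda$, where $s\geq1$ and $(N-2)s<N+2$;
\item[(a4)] $A=\diag(-Id,Id)$ on $\bR^{p_1}\oplus\bR^{p_2}$;
\item[(a5)] $B=\diag(B_1,B_2)$ in this splitting;
\item[(a6)] $\Gamma$ acts orthogonally on $\bR^{p_1}$ and $\bR^{p_2}$, and $F$ is invariant;
\item[(a7)] $\dim\ker B=\dim\Gamma(u_0)$.
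\end{enumerate}
We never use the assumption (a8) of \cite{GS}, which says that $\Gamma_{u_0}=\{e\}$.

Weak solutions are the critical points of
\[
\Phi(u,\lambda)=-\frac12\int_{\cU}(A\nabla u,\nabla u)\,dx-\int_{\cU}F(u,\lambda)\,dx
\]
on $\bH=H^1(\cU,\bR^p)$. By \cite[Section 4.1]{GS}, the setting of Section 3 applies with $G_0=O(N)$, $K=\Gamma_{u_0}$, $\mathcal L=-A$ and $\bH^n=\bV(n)^p$. Let $f$ be an eigenvector of $B_i$ with eigenvalue $b$. On $\bV_k\cdot f$ the Hessian at $u_0$ is multiplication by
\begin{equation}\label{eq:hess}
\frac{\alpha_k-\lambda b}{1+\alpha_k}\quad(i=1),\qquad\frac{-\alpha_k-\lambda b}{1+\alpha_k}\quad(i=2).
\end{equation}

\subsection{Global bifurcations from the orbit}
For $\lambda_0\neq0$ let $E_i(\lambda_0)$ be the sum of the spaces $\bV_k\cdot f$ in the $i$-th block for which $b\neq0$ and \eqref{eq:hess} vanishes at $\lambda_0$. Let $m^\pm$ denote the numbers of positive and negative eigenvalues of a matrix.

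\begin{Theorem}\label{thm:glob}
Assume (a1)--(a7) and let $\lambda_0\in\Lambda$. Suppose that one of the following holds:
\begin{enumerate}
\item $\lambda_0\neq0$, and $E_1(\lambda_0)\oplus\bR^{2m}$ is not $SO(N)$-equivalent to $E_2(\lambda_0)\oplus\bR^{2n}$ for any $m,n\geq0$;
\item $\lambda_0=0$, and $m^+(B)+m^-(B)$ is odd.
\end{enumerate}
Then $\cC(\lambda_0)$ is unbounded or meets $\Gamma(u_0)\times(\bR\setminus\{\lambda_0\})$.
\end{Theorem}

\begin{proof}
By \eqref{eq:hess}, $\BIF(\lambda_0)$ is an invertible element times $d(E_1)-d(E_2)$ in case (1), and times $(-1)^{m^+(B)}-(-1)^{m^-(B)}$ in case (2). For the rotations of one coordinate plane, the highest weight of $\cH_l$ is $l$. Hence, by \eqref{eq:torus}, $d(E)$ determines the parity of $\dim E$ and the multiplicity of every $\cH_l$, $l\geq1$, in $E$. So $\BIF(\lambda_0)\neq\Theta$, and Theorem \ref{thm:sum} applies.
\end{proof}

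\subsection{Unbounded sets of solutions}
The assumption (a9) of \cite{GS} reads $B_1=\diag(0,\ldots,0,1,\ldots,1)$, $B_2=Id$. For $B\neq0$ it implies
\begin{enumerate}
\item[(a9$'$)] $\sigma(B)\subset\{-1,0,1\}$ and $\tr B\neq0$.
\end{enumerate}
Put
\[
q_+=m^+(B_1)-m^-(B_2),\qquad q_-=m^-(B_1)-m^+(B_2).
\]
Then $q_+-q_-=\tr B$. Under (a9) we have $q_+=p_1-\dim\Gamma(u_0)$ and $q_-=-p_2$.

Write $d_k=d(\bV(k))$. By \eqref{eq:hess}, if $\alpha_k<\pm\lambda<\alpha_{k+1}$, then
\[
d(\bH^n_-)^{-1}\star d(\cW_n(\lambda))=(-1)^{\dim\ker B_2}d_k^{q_\pm}.
\]
We drop the common sign. For $k\geq2$ this gives
\begin{equation}\label{eq:bif}
\BIF(\pm\alpha_k)=\pm(d_k^{q_\pm}-d_{k-1}^{q_\pm}),\qquad\BIF(0)=((-1)^{q_+}-(-1)^{q_-})\bI.
\end{equation}
So the index is nonzero exactly at the following levels, which we call \emph{active}:
\begin{itemize}
\item $\pm\alpha_k$, $k\geq2$, if $q_\pm\neq0$ and $\bV_k$ is a nontrivial representation;
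\item $\pm\alpha_k$, $k\geq2$, if $q_\pm$ is odd;
\item $0$, if $\tr B$ is odd.
\end{itemize}

We begin with the even case, where the argument is that of \cite{GS}.

\begin{Proposition}\label{prop:even}
Let $N\geq2$ and assume (a1)--(a7) and (a9$'$). If $q_+,q_-$ are even and $q_+q_-\leq0$, then $\cC(\lambda_0)$ is unbounded for every active $\lambda_0$.
\end{Proposition}

\begin{proof}
Restrict to $SO(2)$. By \eqref{eq:torus}, the coefficient of $[SO(2)/\bZ_j]$ in $\BIF(\pm\alpha_k)$ is $\mp q_\pm$ times the multiplicity of the weight $j$ in $\bV_k$. These coefficients never have opposite signs, and one of them is nonzero at $\lambda_0$. So the sum in Theorem \ref{thm:sum} cannot vanish.
\end{proof}

Let $n_l(E)$ be the multiplicity of $\cH_l$ in $E$, and put $s(E)=(-1)^{\dim E}$.

\begin{Lemma}\label{lem:functionals}
Let $N\geq4$, $L\geq1$, and let $\omega$ be an integer combination of $n_1,\ldots,n_L$. There are additive maps $\ell,\ell'\colon U(O(N))\to\bZ$, vanishing at $\bI$, such that
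\begin{align*}
\ell(d(E)^q)&=s(E)^q\,q^2\,n_L(E)\,\omega(E),\\
\ell'(d(E)^q)&=s(E)^q\,(1-(-1)^q)\,q\,n_L(E)\,\omega(E)
\end{align*}
for all $q\in\bZ$ and all sums $E$ of spaces $\cH_l$, $l\leq L$, with $n_L(E)\leq1$.
\end{Lemma}

\begin{proof}
Write $\bR^N=\bC\oplus\bC\oplus\bR^{N-4}$, with complex coordinates $z_1,z_2$, and let $T=SO(2)\times SO(2)$. The weights of $\cH_l$ satisfy $|\mu_1|+|\mu_2|\leq l$. The weights $(l,0)$ and $(0,l)$ occur once, through $z_1^l$ and $z_2^l$. Let $m_j(E)$ be the multiplicity of $(0,j)$. The matrix $(m_j(\cH_l))_{1\leq j,l\leq L}$ is unitriangular, so it suffices to treat $\omega=m_j$.

Let $\ell$ be the coefficient of $[T/(\bZ_L\times\bZ_j)]$ after restriction to $T$. In \eqref{eq:torus} it comes from the pairs of weights which generate the lattice $L\bZ\times j\bZ$. The only weights of $E$ in this lattice are $\pm(L,0)$ and multiples of $(0,j)$. Up to signs, the only such pair is therefore $(L,0),(0,j)$. This gives the first formula.

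Let $K$ be $O(2)$ or the dihedral group $D_L$, acting on $z_1$. Restrict to $K\times SO(2)$, pass to the $K$-fixed points, and let $\ell_K$ be the coefficient of $[SO(2)/\bZ_j]$. A polynomial invariant under the rotations of $z_1$ is $O(2)$-invariant. Hence $\ell_{O(2)}(d(E)^q)=-s(E)^qq\,m_j(E)$. Next, $E^{D_L}=E^{O(2)}\oplus\bR^{n_L(E)}$, where the additional summand is spanned by $\Re z_1^L$ and is fixed by the second circle. So $\ell_{D_L}(d(E)^q)=(-1)^{qn_L(E)}\ell_{O(2)}(d(E)^q)$. Put $\ell'=\ell_{D_L}-\ell_{O(2)}$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $N\geq4$ and assume (a1)--(a7) and (a9$'$). Then $\cC(\lambda_0)$ is unbounded for every active level $\lambda_0$. In particular, under (a9), if $\bV_k$ is a nontrivial representation, then $\cC(\alpha_k)$ is unbounded whenever $p_1>\dim\Gamma(u_0)$, and $\cC(-\alpha_k)$ is unbounded whenever $p_2>0$.
\end{Theorem}

\begin{proof}
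Suppose that $\cC(\lambda_0)$ is bounded, and take $\Sigma$ from Theorem \ref{thm:sum}. For $k\geq2$ put $x_k^\pm=1$ if $\pm\alpha_k$ is an active element of $\Sigma$, and $x_k^\pm=0$ otherwise. The level $0$ cannot be the only active element of $\Sigma$. So there is a largest $k^*$ with $x^+_{k^*}+x^-_{k^*}>0$. By \eqref{eq:bif},
\begin{equation}\label{eq:relation}
\sum_{k=2}^{k^*}x_k^+(d_k^{q_+}-d_{k-1}^{q_+})-\sum_{k=2}^{k^*}x_k^-(d_k^{q_-}-d_{k-1}^{q_-})\in\bZ\cdot\bI.
\end{equation}

Choose $L$ with $\kappa_L\leq\alpha_{k^*}<\kappa_{L+1}$. By Lemma \ref{lem:window}, $L\geq1$ and Lemma \ref{lem:functionals} applies to all $\bV(k)$ with $k\leq k^*$. Put $h=k^*$ if $\bV_{k^*}$ is nontrivial, and $h=k^*-1$ otherwise. In the second case $\alpha_{k^*}>\kappa_L$, so $\alpha_h\geq\kappa_L$, and $\bV_h$ is nontrivial by Lemma \ref{lem:window}. In both cases choose $l\geq1$ such that $\cH_l$ occurs in $\bV_h$, and set
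\[
\omega=n_l-\big(n_l(\bV(h))-1\big)n_L.
\]
If $\alpha_k<\kappa_L$, then $n_L(\bV(k))=0$. If $\kappa_L\leq\alpha_k\leq\alpha_{k^*}$, then $n_L(\bV(k))=1$, and in this range $n_l$ jumps only at $h$, by Lemma \ref{lem:window}. Thus $n_L\omega$ takes the value $0$ on $\bV(k)$ for $k<h$, and the value $1$ for $h\leq k\leq k^*$.

Put $y_\pm=x_h^\pm$ if $h=k^*$, and $y_\pm=x_h^\pm-2x^\pm_{k^*}$ otherwise. In the latter case $s(\bV(k^*))=-s(\bV(h))$, and $x^\pm_{k^*}=1$ forces $q_\pm$ to be odd. With $s=s(\bV(h))$, applying $\ell$ and $\ell'$ to \eqref{eq:relation} therefore gives
\begin{align}
s^{q_+}q_+^2y_+&=s^{q_-}q_-^2y_-,\label{eq:one}\\
s^{q_+}(1-(-1)^{q_+})q_+y_+&=s^{q_-}(1-(-1)^{q_-})q_-y_-.\label{eq:two}
\end{align}

At least one of $y_\pm$ is nonzero, and $y_\pm\neq0$ implies $q_\pm\neq0$. By \eqref{eq:one} all four numbers are nonzero. Since $|y_\pm|\in\{1,2\}$ and $\sqrt2$ is irrational, \eqref{eq:one} yields $q_+^2=q_-^2$ and $y_+=y_-$. As $q_+\neq q_-$, we get $q_-=-q_+$. Now \eqref{eq:two} shows that $q_\pm$ are even. This contradicts Proposition \ref{prop:even}.
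\end{proof}

\section{Bounded sets of solutions}\label{sec:bounded}

In both examples $\Gamma$ is trivial and $u_0=0$. We construct a smooth $F$ for which $\cC(\alpha_2)$ is bounded in the uniform norm. Far from the values of these solutions we replace $F$ by $\frac\lambda2(Bu,u)$. Then (a3) holds, and the uniform and $H^1$ topologies agree on the set of solutions by elliptic regularity.

\subsection{The disc}

\begin{Theorem}\label{thm:disc}
Let $\cU\subset\bR^2$ be the unit disc, $p=3$, $A=-Id$ and $B=Id$. There is a smooth $F$ satisfying (a1)--(a9) for which $\cC(\alpha_2)$ is bounded.
\end{Theorem}

By \cite[Table 9.5]{AS}, the numbers $\sqrt{\alpha_1},\ldots,\sqrt{\alpha_8}$ are approximately
\[
0,\quad1.841,\quad3.054,\quad3.832,\quad4.201,\quad5.318,\quad5.331,\quad6.416,
\]
with $l=0,1,2,0,3,4,1,5$. We shall join $a=\alpha_2$ to $b=\alpha_7$. Put $X_0=(-\infty,0)$ and $X_k=(\alpha_k,\alpha_{k+1})$. By \emph{modes} we mean the eigenfunctions $J_l(\sqrt\mu r)\cos l\theta$ (even) and $J_l(\sqrt\mu r)\sin l\theta$ (odd) with eigenvalue $\mu\leq b$.

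We use potentials $\frac12(Mu,u)-\delta P(u)$, with $M$ diagonal, $P$ a polynomial and $\delta>0$ small. The restriction of $\int P(u)$ to $\ker(-\Delta-M)$ is the \emph{reduced function}. By Lemma \ref{lem:reduction}, a non-degenerate critical orbit of the reduced function defines an equivalence class of states, and tracks of reduced functions give equivalences.

For $\alpha\in\{a,b\}$ put $\phi=J_1(\sqrt\alpha r)\cos\theta$, and identify $z\in\bC$ with $J_1(\sqrt\alpha r)\Re(\bar ze^{i\theta})$. Let $p_\alpha$ be the even quartic with reduced function $\frac14|z|^4-\frac12|z|^2$. A \emph{standard state} is the one given by the orbit of $(\phi,0,0)$, assumed non-degenerate, for
\[
M=\diag(\alpha,\mu_2,\mu_3),\qquad P=p_\alpha(u_1)+\tfrac12g_2(u_1)u_2^2+\tfrac12g_3(u_1)u_3^2,\qquad\mu_2,\mu_3<\alpha_8.
\]
If $\mu_j$ is an eigenvalue, the reduced Hessian in $u_j$ is diagonal in the modes $\psi$, with entries $\int g_j(\phi)\psi^2$. By convexity, the class of the state depends on $g_j$ only through the signs of these entries. If all the signs are positive (negative), we may take $g_j=1$ ($g_j=-1$), which amounts to placing $\mu_j$ in the gap below (above). Inside a gap, $\mu_j$ moves freely. We write $\langle\alpha;X_j,X_k\rangle$ if $\mu_2\in X_j$ and $\mu_3\in X_k$.

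The \emph{type} of a standard state is the pair formed by the numbers, modulo $2$, of even and of odd negative directions of its Hessian in $(u_2,u_3)$. Each of the two components contributes
\begin{equation}\label{eq:types}
(0,0)\text{ in }X_0\text{ or }X_6,\qquad(1,0)\text{ in }X_1,\qquad(0,1)\text{ in }X_2,\qquad(1,1)\text{ in }X_7.
\end{equation}

\begin{Lemma}\label{lem:type}
If $j,k\leq7$ are not both zero, the class of $\langle\alpha;X_j,X_k\rangle$ depends only on $\alpha$ and on its type.
\end{Lemma}

\begin{proof}
The function $\phi$ attains its maximum only at $r_*=\sqrt{a/\alpha}$, $\theta=0$. The radial factors of the modes do not vanish at $r_*$. Indeed, either $r_*=1$, or $\sqrt\mu r_*\leq\sqrt a<j_{0,1}$. Concentrating $g$ near $\max\phi$ and then approximating it by polynomials, we obtain two facts.
\begin{enumerate}
\item For the two modes $\psi_c,\psi_s$ of a double eigenvalue, $(\int g(\phi)\psi_c^2,\int g(\phi)\psi_s^2)$ takes every value in $\bR^2$. Indeed, the ratio of the entries is $1$ for $g=1$ and large for concentrated $g$.
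\item If the modes $\psi_2,\psi_3$ have the same parity and $m+n$ is even, then $\int g(\phi)\psi_2^m\psi_3^n\neq0$ for some $g$. Indeed, $\psi_2^m\psi_3^n$ does not change sign near the maximum point.
\end{enumerate}

Let $\mu_2,\mu_3$ be eigenvalues with modes $\psi_2,\psi_3$ of the same parity. We claim that the signs attached to $\psi_2$ and $\psi_3$ can be reversed simultaneously. By (1), there is $W^0=\frac12g_2u_2^2+\frac12g_3u_3^2$ whose entries vanish at $\psi_2,\psi_3$ and have the given signs at the other modes. Let $h_t$ be the path from Lemma \ref{lem:plane} joining $\pm y_2^2\pm y_3^2$, with the given signs, to its negative. By (2), applied to each monomial, there are polynomials $W_t$ with $\int W_t(\phi,y_2\psi_2,y_3\psi_3)=h_t(y)$.

Take $P_t=p_\alpha(u_1)+\eta(W^0+\eta'W_t)$ and apply Lemma \ref{lem:reduction} twice. For small $\eta'$, the critical points of $h_t$ in the unit disc give a track of $\int(W^0+\eta'W_t)(\phi,u_2,u_3)$. For small $\eta$, its rotations give a track of the reduced function of $P_t$, near the manifold $|z|=1$. The ends are the required standard states, which proves the claim.

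Every gap $X_1,\ldots,X_7$ has a double eigenvalue $\mu\leq b$ as an endpoint. A rotation interchanges $u_2$ and $u_3$, so we may place $\mu_2$ at such an endpoint. Then $u_2$ has a mode of each parity. By the claim, $\mu_3$ can cross eigenvalues one mode at a time, at the cost of sign changes in $u_2$. Move $\mu_3$ to $a$. Then exchange the roles of the components and move $\mu_2$ into $X_0$. These moves preserve the type, and the type determines the two remaining signs.
\end{proof}

\begin{Lemma}\label{lem:swap}
For $k\leq7$ we have $\langle a;X_6,X_k\rangle\sim\langle b;X_1,X_k\rangle$.
\end{Lemma}

\begin{proof}
Take $M=\diag(a,b,\mu_3)$ with $\mu_3\in X_k$, so that the kernel is $\bC^2$. For odd $m$ the monomial $u_1^mu_2$ has the reduced function $c|z_1|^{m-1}\Re z_1\bar z_2$. For large $m$ we have $c\neq0$, because the radial factor of $u_2$ is nonzero where that of $u_1$ has the largest modulus. The same holds for $u_1u_2^m$. So we can realise
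\[
\sum_{i=1}^2\Big(\frac14|z_i|^4-\frac{s_i}2|z_i|^2\Big)-\eta\big(|z_1|^{m-1}+|z_2|^{m-1}\big)\Re z_1\bar z_2.
\]
Let $(s_1,s_2)$ run linearly from $(1,-1)$ to $(1,1)$ and then to $(-1,1)$, with $\eta>0$ small. There are no critical points on $|z|=3$. At a nonzero critical point, $z_1\bar z_2$ is real and nonzero. If it is positive, then $|z_i|^2>s_i$ for both $i$, so $|z|>1$. Hence the critical points with $|z|<3$ and $z_1\bar z_2>0$ form a track.

Its first end is a single non-degenerate orbit near $\{|z_1|=1,\ z_2=0\}$. Letting $\eta\to0$ and removing the term $u_2^4$ turns it into $\langle a;X_6,X_k\rangle$. In the same way, after a rotation of $\bR^3$, the other end becomes $\langle b;X_1,X_k\rangle$.
\end{proof}

The \emph{image} of a state is the set of values of its solutions.

\begin{Lemma}\label{lem:birth}
Let $\alpha\in\{a,b\}$, and let $X_-,X_+$ be the gaps below and above $\alpha$. For small $\delta>0$ there are a potential $F$, defined for $|\lambda-\alpha|\leq2\delta$, and a compact set $\cZ$, open in $cl(\cN)$, with the following properties:
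\begin{enumerate}
\item $\nabla_uF(0,\lambda)=0$, and $F=\frac\lambda2|u|^2-\frac14|u|^4$ for $\lambda\leq\alpha+\delta$;
\item $\cZ$ lies in $\lambda\geq\alpha$ and meets $\{0\}\times\bR$ exactly at $(0,\alpha)$;
\item at $\lambda=\alpha+2\delta$ the set $\cZ$ consists of three states, equivalent to $\langle\alpha;X_-,X_-\rangle$, $\langle\alpha;X_-,X_+\rangle$ and $\langle\alpha;X_+,X_+\rangle$, whose images lie on disjoint lines missing the origin.
\end{enumerate}
\end{Lemma}

\begin{proof}
A nontrivial solution near $(0,\alpha)$ is $u=u^0+o(\|u^0\|)$, where $u^0$ is its projection to the kernel. Testing with $u^0$ gives $(\lambda-\alpha)\int|u^0|^2=\int|u|^2(u,u^0)$. So $\lambda>\alpha$, and $\|u\|$ is comparable with $\sqrt{\lambda-\alpha}$. Include all these solutions with $\lambda\leq\alpha+\delta$ in $\cZ$. After rescaling by $\sqrt\delta$, those at $\alpha+\delta$ form the state obtained from all the nonzero critical points of the reduced function for
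\[
M=\alpha\,Id,\qquad P=\tfrac14|u|^4-\tfrac12\sum c_iu_i^2,\qquad c=(1,1,1).
\]

Deform $c$ linearly to $(1,4,16)$. Up to scaling, the reduced function on $\bC^3$ is
\[
\tfrac14\big(2|z|^4+|z\cdot z|^2\big)-\tfrac12\sum c_i|z_i|^2,\qquad z\cdot z=\sum z_i^2.
\]
Its nonzero critical points stay in a compact set missing $0$, so they form a track. At the end, rotate a critical point $z=x+iy\neq0$ so that $z\cdot z\geq0$. Then $x\perp y$, $|x|\geq|y|$ and
\[
\diag(c)x=(3|x|^2+|y|^2)x,\qquad\diag(c)y=(|x|^2+3|y|^2)y.
\]
If $y\neq0$, two different $c_i$ would have ratio at most $3$, which is false. So there are exactly three orbits, one on each axis. At the $i$-th orbit the Hessian in $z_j$ has the entries $c_i-c_j$ and $c_i/3-c_j$. Both are positive for $j<i$ and both are negative for $j>i$. Rescaling and removing the terms quartic in the transversal variables gives the three standard states.

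It remains to separate the images. Let $F$ be the potential reached so far, and let $\varphi_ie_i$ represent the three non-degenerate orbits. The lines $\ell_i=\bR e_i+e_{i+1}$, with indices modulo $3$, are disjoint and miss $0$. Choose a smooth $\xi\colon\bR^3\to\bR^3$ which vanishes near $0$, equals $e_{i+1}$ near $\ell_i$, and is homogeneous of degree $0$ near infinity. Put
\[
F^\tau(u)=F(u-\tau\xi(u/\tau)).
\]
Let $\tau\to0$ and recall that $\nabla F(0)=0$. On bounded sets, $\nabla F^\tau\to\nabla F$ uniformly, while $\nabla^2F^\tau$ stays bounded and tends to $\nabla^2F$ locally uniformly off the origin. By persistence, the segment from $F$ to $F^\tau$ carries three tracks.

The end of the $i$-th track contains $\varphi_ie_i+\tau e_{i+1}$, and near its image $F^\tau$ is a translate of $F$. For small $\tau$ this end contains no other orbit. Otherwise, rotate a second solution so that its difference from the first is orthogonal to $\partial_\theta\varphi_ie_i$, and normalise the difference. Since $\varphi_i\neq0$ almost everywhere, a subsequence converges to a nonzero element of the kernel at $\varphi_ie_i$ orthogonal to the orbit. This contradicts non-degeneracy. Finally, reparametrise all these deformations by $\lambda\in[\alpha+\delta,\alpha+2\delta]$.
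\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Translations of $\bR^3$ are equivalences, and tracks with disjoint images in $\bR^3\times\bR$ can be realised by one potential, using a partition of unity. Apply Lemma \ref{lem:birth} at $a$ and at $b$. Each time, translate the three states far from the origin and from the other states; to start this motion, increase $\tau$. From then on the six states can be deformed independently.

By \eqref{eq:types}, the states born at $a$ have types $(0,0),(1,1),(0,0)$, and so do those born at $b$. By Lemmas \ref{lem:type} and \ref{lem:swap}, the first three are equivalent to standard states with $\alpha=b$ and types $(1,0),(0,1),(1,0)$. By Lemma \ref{lem:type} again, we may arrange the six states in three pairs of the form $\langle b;X,X_0\rangle$, $\langle b;X,X_1\rangle$, with $X\in\{X_1,X_2\}$.

Such a pair can be cancelled. For $\mu\in X$ consider
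\[
\tfrac b2u_1^2-\delta p_b(u_1)+\tfrac\mu2u_2^2+\delta\big(\tfrac13u_3^3-su_3\big),\qquad s\in[-1,1].
\]
For small $\delta$, the Poincar\'e inequality shows that $u_3$ is constant for every solution with $|u_3|\leq2$. So the orbit in $u_1$, together with $u_2=0$ and $u_3=\pm\sqrt s$, forms a track. It is empty at $s=-1$. At $s=1$ it consists of two states with disjoint parallel images, equivalent to the two members of the pair. Bring the pair into this position and let $s$ decrease.

After smoothing the time parameter, we obtain a smooth $F$ with $\nabla_uF(0,\lambda)=0$ for all $\lambda$ and $\nabla^2_uF(0,\lambda)=\lambda\,Id$ for $\lambda$ near $a$ and $b$. We also obtain a compact set, open in $cl(\cN)$, which meets $\{0\}\times\bR$ exactly at $(0,a)$ and $(0,b)$. Choose a bounded open neighbourhood $\Omega$ of this set such that $\partial\Omega$ misses $cl(\cN)$, and $cl(\Omega)$ meets $\{0\}\times\bR$ only near these two points.

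Let $\chi$ be a cut-off function equal to $1$ near $0$. Add to $F$ the term
\[
\tfrac12\chi(u/\epsilon)\big((\lambda\,Id-\nabla_u^2F(0,\lambda))u,u\big).
\]
Now (a2) holds. The gradient has changed by $O(\epsilon)$, and not at all for $\lambda$ near $a$ and $b$. By persistence, $\partial\Omega$ still misses $cl(\cN)$ for small $\epsilon$. Hence $\cC(a)\subset\Omega$.
\end{proof}

\begin{Remark}
The trivial solutions can be made non-isolated. Replace $u_3$ by $|\zeta|-R$, where $\zeta\in\bC$ and $R$ is large, smooth the potential near $\zeta=0$, and let $\Gamma=SO(2)$ rotate $\zeta$. If $\zeta$ has no zeros, its phase $\vartheta$ solves $\operatorname{div}(|\zeta|^2\nabla\vartheta)=0$ with Neumann conditions, so it is constant. Thus the continuum is still bounded, and (a1)--(a9) hold with a free circle of critical points.
\end{Remark}

\subsection{A three-dimensional annulus}

\begin{Theorem}\label{thm:shell}
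There are an annulus $\cU\subset\bR^3$, an integer $n$ and a smooth $F$ satisfying (a1)--(a7) and (a9$'$), with
\[
A=\diag(-1,-Id_n,Id_n),\qquad B=\diag(1,-Id_n,Id_n),
\]
such that $\cC(\alpha_2)$ is bounded. Here $q_+=1$, so $\alpha_2$ is active.
\end{Theorem}

We find eight levels whose indices cancel, and join them for a nonlocal scalar equation. Then we make this equation local by adding unknowns. In this subsection $G=O(3)$ and $W=\cH_1\oplus\cdots\oplus\cH_4$.

\begin{Lemma}\label{lem:annulus}
There are $r_0$ and $L\geq5$ such that all the $\alpha_{l,n}$ are distinct,
\[
\kappa_L<\alpha_{0,2}<\alpha_{4,2}<\min\{\kappa_{L+1},\alpha_{0,3}\},
\]
and, for $E=\cH_0$ and $E'=\cH_0\oplus\bigoplus_{l=0}^L\cH_l$,
\begin{equation}\label{eq:cancel}
d(E)-d(E\oplus W)=d(E'\oplus W)-d(E').
\end{equation}
\end{Lemma}

\begin{proof}
We have $\bI-d(W)=\chi_G(S(W)^+)$, where $S(W)$ is the unit sphere. Its points with infinite isotropy are the zonal functions. They form two strata, with orbit spaces $S^1$ (the even ones) and $(S^3\setminus S^1)/\bZ_2$. Both have Euler characteristic $0$. So $\bI-d(W)$ is a combination of finitely many $[G/K]$ with $K$ finite. For \eqref{eq:cancel} it suffices that $d_K(E')=-d_K(E)$ for these $K$. This holds if $e_L=\dim(\bigoplus_{l\leq L}\cH_l)^{K'}$ is odd for all their subgroups $K'$.

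By Molien's formula,
\[
\sum_{L\geq0}e_Lt^L=\frac{1+t}{|K'|}\sum_{g\in K'}\frac1{\det(1-tg)}.
\]
With $m=|K'|$, the product of this series and $(1-t^m)^4$ is a polynomial of degree less than $4m$. Since $(1-t^m)^4\equiv1-t^{4m}$ modulo $2$, the parity of $e_L$ has period $4m$. As $e_0=1$, every sufficiently divisible $L$ works.

Fix a large such $L$. For $r_0\geq\frac12$, Rayleigh quotients give $\alpha_{4,2}\leq\alpha_{0,2}+80$ and $\kappa_{L+1}\geq\kappa_L+2L+2$. The difference $\alpha_{0,2}-\kappa_L$ is negative at $r_0=\frac12$ and tends to $+\infty$ as $r_0\to1$. Choose $r_0$ at which it equals $1$. Together with Lemma \ref{lem:gap}, this gives the inequalities.

The $\alpha_{l,n}$ are analytic in $r_0$. No two coincide identically, because they increase with $l$ and $(1-r_0)^2\alpha_{l,n}\to(n-1)^2\pi^2$. A small change of $r_0$ makes them all distinct.
\end{proof}

Fix this annulus. Then $\bV_k=R_k(r)\cH_{l_k}$; let $\Pi_k$ be the projection onto $\bV_k$. Let $V$ be the sum of the eigenspaces of the $\alpha_{l,n}$ with $l\leq L$ and $n\leq5$. We give $V$ the $L^2$ norm and denote the projection onto it by $\Pi$.

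The next lemma is a form of the Hopf theorem for equivariant gradient maps \cite{DGR,BN}. We include a proof of the case we need.

\begin{Lemma}\label{lem:hopf}
Two states in $V\setminus V^G$ with the same degree are joined by a track in $V\setminus V^G$.
\end{Lemma}

\begin{proof}
As in the definition of the degree \cite{Geba,Ma}, each state is equivalent to a finite union of special non-degenerate orbits. For such an orbit of type $(K)$ the Hessian is positive in the directions normal to $V_{(K)}$. By linear interpolation we may assume that near the orbit the function is $\varphi\circ\pi+\dist(\cdot,V_{(K)})^2$. Here $\pi$ is the tubular projection followed by the map to $V_{(K)}/G$, and $\varphi$ is a Morse germ on this manifold. The orbit contributes $(-1)^{\operatorname{ind}\varphi}[G/K]$ to the degree.

Each irreducible summand occurs five times in $V$. So the points of $V^K$ with larger isotropy lie in finitely many families of subspaces of codimension at least $5$, each family with at most $3$ parameters. Hence $V_{(K)}/G$ is connected, and its dimension is at least $2$. In this manifold we can move critical points without collisions. We can change an index by $2$, by Lemma \ref{lem:plane}, and cancel points of indices $0$ and $1$ by a fold. This leaves a normal form depending only on the coefficient of $[G/K]$. The strata are disjoint, so they can be treated independently.
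\end{proof}

Let $\cP=\bigoplus_l\cH_l$ be the algebra of polynomials on $S^2$. Subalgebras preserved by the Laplacian are studied in general in \cite{MR,LMR}. On $S^2$ a direct argument is available.

\begin{Lemma}\label{lem:algebra}
Let $\cB,\cB'\subset\cP$ be unital subalgebras preserved by $\Delta_{S^2}$.
\begin{enumerate}
\item Every isomorphism $\iota\colon\cB\to\cB'$ commuting with $\Delta_{S^2}$ is induced by an element of $G$.
\item $\cB=\cP^K$, where $K\subset G$ is the group fixing all the elements of $\cB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The algebras are closed under taking harmonic components and under $(f,g)\mapsto(\nabla f,\nabla g)$. The map $\iota$ preserves these operations, and hence integrals. So a finite tuple from $\cB$ and its image have the same distribution, and thus the same range. By compactness, for every $x\in S^2$ there is $x'$ with $\iota f(x')=f(x)$ for all $f\in\cB$.

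Call $x$ regular if the gradients of the elements of $\cB$ have their maximal rank $\rho$ at $x$. We may assume $\rho\geq1$. Let $x$ be regular, and let $f_1,\ldots,f_\rho$ have independent gradients at $x$. Gram determinants show that $x'$ is regular for $\cB'$, with the $\nabla\iota f_i$ independent there. Near $x$ each $f\in\cB$ is an analytic function of the $f_i$. Its Taylor coefficients are computed with the operators $(\nabla f_i,\nabla\,\cdot\,)$ and the inverse Gram matrix. So near $x'$ the element $\iota f$ is the same function of the $\iota f_i$.

If $\rho=2$, the local diffeomorphism matching the $f_i$ with the $\iota f_i$ preserves the Gram matrix, so it is an isometry. If $\rho=1$, then $|\nabla f_1|^2$ and $\Delta f_1$ are functions of $f_1$, and the same functions serve for $\iota f_1$. Thus the level curves through $x$ and $x'$ are circles of equal curvature, and $f_1,\iota f_1$ are the same function of the signed distance from them. In both cases there is $\gamma\in G$ with $\gamma x=x'$ and $\iota f=f\circ\gamma^{-1}$ near $x'$. By analyticity this holds everywhere, which proves (1).

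Taking $\iota=Id$, we see that a point not separated by $\cB$ from a regular point $x$ lies in $Kx$. By the Stone--Weierstrass theorem, the closure of $\cB$ contains every continuous $K$-invariant function vanishing on the non-regular points. These points form a null set, so $\cB$ is dense in $L^2(S^2)^K$. Projecting to each $\cH_l$ gives (2).
\end{proof}

A \emph{field} is a map $V\to C(cl(\cU))$ obtained from the inclusion by finitely many linear combinations, products and projections $\Pi_k$. A \emph{scalar} is a field whose values are constant functions; an example is $\|v\|^2$. Scalars are invariant polynomials vanishing at $0$. Let $\cS$ be the algebra of smooth functions of finitely many scalars. The following is an equivariant statement in the spirit of Nachbin's theorem \cite{Na}.

\begin{Lemma}\label{lem:dense}
On a compact invariant set $C\subset V\setminus V^G$, every smooth invariant function is a $C^1$-limit of elements of $\cS$.
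\end{Lemma}

\begin{proof}
\emph{Step 1: for each radial eigenfunction $R_j$ there is a scalar $t$, positive on $C$, such that $tR_j$ is a field.} Let $\bV_k\subset V$, $k\geq2$, and put $t_k=\|\Pi_kv\|^2$. The radial functions $f$ for which some $t_k^mf$, $m\geq1$, is a field form a unital algebra closed under the projections. Since $R_k^2$ is not constant, projecting $(\Pi_kv)^2$ shows that this algebra contains a nonconstant radial eigenfunction $R$, with eigenvalue $\alpha$, say.

Both $R^2$ and $\Delta(R^2)=2R'^2-2\alpha R^2$ satisfy the Neumann condition. So the eigenfunction expansion of $\Delta(R^2)$ converges uniformly, and its terms belong to the algebra. The closure of the algebra therefore contains $R'^2+\alpha R^2$. This function is strictly decreasing, since its derivative is $-4R'^2/r$. So the algebra is dense in $C[r_0,1]$, and by projecting we find that it contains $R_j$. Summing over $k$ gives $t=\sum t_k^{m_k}$.

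Consequently, if $s$ is real valued and $sR_j$ is a field, then $st$ is a scalar: apply $\Pi_1$ to $sR_j\cdot tR_j$. Thus $s$ agrees near $C$ with an element of $\cS$.

\emph{Step 2: $\cS$ separates the orbits in $C$ and gives local coordinates on each $V_{(K)}/G$ at the points of $C$.} Let $\cY$ be the span of $1$ and of the maps $Y\colon V\to\cH_{l_k}$ for which $R_kY$ is a field. It contains the angular components of $v$ and is preserved by $\Delta_{S^2}$. It is an algebra, because $R_kR_{k'}$ is not orthogonal to all the $R_j$ with a given $l_j$. By Step 1, $\int_{S^2}Y$ agrees near $C$ with an element of $\cS$ for every $Y\in\cY$. By Lemma \ref{lem:algebra}(2), $\cY(v)=\cP^{G_v}$.

Suppose that all these integrals agree at $v$ and $v'$. Considering $\int Y^2$, we see that $Y(v)\mapsto Y(v')$ is a well defined isomorphism. By Lemma \ref{lem:algebra}(1), $v'\in G(v)$.

Next let $\dot v\in V^{G_v}$ be annihilated by the differentials of all these integrals at $v$. If $Y(v)=0$, differentiating $\int YY'$ shows that $dY(v)\dot v\in\cP^{G_v}$ is orthogonal to $\cY(v)$, hence zero. So $D\colon Y(v)\mapsto dY(v)\dot v$ is a well defined derivation of $\cP^{G_v}$ commuting with $\Delta_{S^2}$. By Lemma \ref{lem:algebra}(1), each automorphism $e^{tD}$ is induced by an element of $G$. Applying $e^{tD}$ to the angular components of $v$ gives a curve in $G(v)$ with velocity $\dot v$. So $\dot v$ is tangent to the orbit, which completes Step 2.

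\emph{Step 3: approximation.} By Step 2, $\cS$ contains partitions of unity subordinate to invariant open covers of $C$. So it suffices to approximate a given $f$ by a function which agrees with an element of $\cS$ near each point of $C$. Order the orbit types so that the union $Z_j$ of the first $j$ strata is closed. Suppose that $f$ already has this property on $C\cap Z_{j-1}$.

By Step 2 and a partition of unity, there is $f'\in\cS$ which equals $f$ near $C\cap Z_{j-1}$, and also on $Z_j$ near $C$. Gradients of invariant functions are tangent to the strata. Hence $f'-f$ and its gradient vanish on $Z_j$ near $C$. Let $\chi_\epsilon$ be an invariant cut-off function, equal to $1$ near $Z_j$, supported within distance $\epsilon$ of $Z_j$, with $\nabla\chi_\epsilon=O(1/\epsilon)$. Then $f+\chi_\epsilon(f'-f)\to f$ in $C^1(C)$, and these functions have the required property on $C\cap Z_j$. Induction on $j$ finishes the proof.
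\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
\emph{Step 1: a nonlocal equation.} Choose $\lambda_1<\lambda_2<\lambda_3<\lambda_4$ in the spectral gaps just before $\kappa_1=\alpha_2$, just after $\kappa_4$, just before $\alpha_{1,2}$ and just after $\alpha_{4,2}$. The form $Q_\lambda(v)=\frac12\int(|\nabla v|^2-\lambda v^2)$ has at these values the negative spaces $E$, $E\oplus W$, $E'$ and $E'\oplus W$.

Let $\rho$ be smooth, with $\rho(s)=s$ for $s\leq1$, $0\leq\rho'\leq1$, and $\rho'(s)=0$ for $s\geq2$. On $V$ put
\[
f_\lambda=Q_{\lambda_*}-\tfrac12(\lambda-\lambda_*)\rho(\|v\|^2),
\]
with $\lambda_*=\lambda_1$ for $\lambda$ near $[\lambda_1,\lambda_2]$, and $\lambda_*=\lambda_4$ for $\lambda$ near $[\lambda_3,\lambda_4]$. Then $f_\lambda=Q_\lambda$ for $\|v\|\leq1$. A nonzero critical point has $\|v\|^2<2$ and is an eigenfunction with eigenvalue between $\lambda_*$ and $\lambda$. So it is not radial, and there is none at $\lambda_1$ or $\lambda_4$.

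The nonzero critical points at $\lambda_2$ and at $\lambda_3$ form two states, whose degrees are the two sides of \eqref{eq:cancel}. By Lemma \ref{lem:hopf} we can define $f_\lambda$ for the remaining $\lambda\in(\lambda_2,\lambda_3)$ so that a track $\cZ$ in $V\setminus V^G$ joins them. Using a cut-off function we keep $g_\lambda=f_\lambda-Q_\lambda$ equal to zero near $0$.

On $C(cl(\cU))$ consider $Q_\lambda(v)+g_\lambda(\Pi v)$, whose critical points lie in $V$ for $\lambda\in[\lambda_1,\lambda_4]$. Let $\Omega$ be the union of a thin neighbourhood of $\cZ$ and of the product of a large ball with $(\lambda_1,\lambda_2)\cup(\lambda_3,\lambda_4)$. It is a bounded open set containing $(0,\alpha_2)$, and
\begin{equation}\label{eq:barrier}
\text{the only critical points on $\partial\Omega$ are the four points $(0,\lambda_i)$.}
\end{equation}
By persistence, \eqref{eq:barrier} survives every change of the nonlinear term whose gradient is uniformly small in $L^2$ on $cl(\Omega)$, provided that the new term vanishes on a fixed neighbourhood of $v=0$.

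\emph{Step 2: approximation.} Near $[\lambda_1,\lambda_2]\cup[\lambda_3,\lambda_4]$ the function $g_\lambda$ depends only on $\|v\|^2$. For the other $\lambda$, the slices of $\Pi(cl(\Omega))$ lie in a compact subset of $V\setminus V^G$. By Lemma \ref{lem:dense} and a fine partition of unity in $\lambda$, we may therefore assume that $g_\lambda=\Xi(\sigma_1,\ldots,\sigma_m,\lambda)$. Here the $\sigma_i$ are scalars, and $\Xi$ is smooth and vanishes for small $\sigma$.

Put $T_\lambda=(\lambda-\Delta)^{-1}$, with Neumann conditions, for $\lambda\in[\lambda_1,\lambda_4]$. This operator is compact from $L^2$ to $C(cl(\cU))$. We have $\Pi_k=T_\lambda\varphi(T_\lambda,\lambda)$ for a continuous $\varphi$. By the Weierstrass theorem, $\Pi_k$ is a norm limit, as an operator from $L^2$ to $C(cl(\cU))$, of polynomials in $T_\lambda$ without constant term, with coefficients smooth in $\lambda$. Substitute such polynomials for all the projections in $\sigma_i(\Pi v)$, and replace $\Xi(\sigma,\lambda)$ by the mean over $\cU$ of $\Xi$ evaluated at the resulting functions. The $L^2$-gradients converge uniformly on bounded sets, and the new terms vanish on a fixed neighbourhood of $0$.

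Thus \eqref{eq:barrier} holds for a functional
\begin{equation}\label{eq:circuit}
Q_\lambda(v)+\int_{\cU}P(v,w,\lambda)\,dx,\qquad w_j=T_\lambda P_j(v,w_1,\ldots,w_{j-1},\lambda),\quad1\leq j\leq n.
\end{equation}
Here the $P_j$ are polynomials in $(v,w)$ vanishing at $0$, and $P$ is smooth and vanishes for small $(v,w)$.

\emph{Step 3: a local system.} Treat $w$ and multipliers $w^*$ as unknowns in
\[
Q_\lambda(v)+\int_{\cU}P\,dx+\sum_{j=1}^n\int_{\cU}\big((\nabla w_j,\nabla w_j^*)+\lambda w_jw_j^*-w_j^*P_j\big)\,dx.
\]
The equations for $w$ and for $w^*$ are triangular, so they determine $w$ and $w^*$ from $v$. Hence the critical points correspond bijectively to those of \eqref{eq:circuit}. Property \eqref{eq:barrier} holds for the product of $\Omega$ with a large ball in $(w,w^*)$. In the variables $u=\big(v,\frac{w+w^*}{\sqrt2},\frac{w-w^*}{\sqrt2}\big)$ this is the functional of \eqref{eq:system}, with the stated $A$ and
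\[
F=\tfrac\lambda2(Bu,u)+\sum_jw_j^*P_j-P.
\]

We have $\nabla_uF(0,\lambda)=0$ and $\nabla_u^2F(0,\lambda)=\lambda B+D_\lambda$, where $D_\lambda$ comes from the linear terms of the $P_j$. Take $\epsilon^jw_j$ and $\epsilon^{-j}w_j^*$ as new variables. This preserves $A$ and $B$, and by triangularity it makes $D_\lambda=O(\epsilon)$. Now subtract $\frac12\chi(u/\delta)(D_\lambda u,u)$ from $F$, where $\chi$ is a cut-off function equal to $1$ near $0$. Then (a2) holds. Moreover,
\[
|\nabla_uF(u,\lambda)-\lambda Bu|\leq C\epsilon|u|
\]
on a neighbourhood of $0$ independent of $\delta$, with $C$ independent of $\epsilon$ and $\delta$.

The linear problems at the $\lambda_i$ are invertible. So, for a fixed small $\epsilon$, the points $(0,\lambda_i)$ have neighbourhoods which contain no nontrivial solutions for any $\delta$. On the rest of the boundary, persistence applies as $\delta\to0$, because the gradient has changed by $O(\delta)$. Therefore $cl(\cN)$ misses the boundary of a bounded open set containing $(0,\alpha_2)$. Extending $F$ to all $\lambda\in\bR$ so that (a2) is preserved, we conclude that $\cC(\alpha_2)$ is bounded.
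\end{proof}

\end{document}
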